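\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\actson}{\curvearrowright}
\newcommand{\stab}{\mathrm{stab}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Ad}{Ad}

\title{Stabilizers of Actions of Lattices Without Factor Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Creutz's theorem that, when a semisimple group has a connected factor of higher rank, its irreducible lattices act essentially freely on every nonatomic ergodic probability-preserving space. The proof applies to irreducible lattices in any product of two or more simple nondiscrete noncompact Howe--Moore groups, one of which has property $(T)$. It also gives the companion theorem on actions of the product itself.

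Factor theorems and Poisson boundaries are replaced by a single inequality for bounded harmonic functions on one orbit. A separate short argument, also free of factor theorems, treats lattices in simple Lie groups.
\end{abstract}

\section{Introduction}

Margulis \cite{Ma} proved his normal subgroup theorem by playing amenability against property $(T)$, and he obtained the amenability from a classification of the measurable quotients of a boundary. Stuck and Zimmer \cite{SZ} carried this plan over from normal subgroups to stabilizers of probability-preserving actions, using the intermediate factor theorem (see Nevo and Zimmer \cite{NZ}). Bader and Shalom \cite{BS} proved a factor theorem for products of locally compact groups, and Creutz and Peterson \cite{CP} reached lattices in products having a totally disconnected factor by way of commensurators.

Creutz \cite{Cr} then showed that one connected factor with property $(T)$ suffices. His proof develops a factor theorem for non-irreducible actions and a theory of quotients by random subgroups. It also uses the Connes--Feldman--Weiss theorem, resolutions, and the main results of \cite{CP} and \cite{SZ}. Independently, Hartman and Tamuz \cite{HT} found a shorter route for irreducible actions of the ambient group, starting from the factor theorems of \cite{BS} and \cite{NZ}.

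Later work goes further with other tools. Bader, Boutonnet, Houdayer and Peterson \cite{BBHP} treat arithmetic lattices of product type through boundary theory for von Neumann algebras. Machado and Yifrach \cite{MY} remove property $(T)$ for lattices in real groups by combining \cite{HT} with arithmeticity and local spectral gap. Gekhtman, Machado, Solan and Yifrach \cite{GMSY} reprove the Stuck--Zimmer theorem for simple groups from an effective structure theorem for almost stationary measures.

The aim of this paper is to prove Creutz's theorem directly, using none of these results.

\begin{theorem*}[Theorem \ref{T:lattice}]
Let $G=G_1\times\cdots\times G_k$, $k\ge2$, where the $G_j$ are simple nondiscrete noncompact locally compact second countable groups with the Howe--Moore property and some $G_j$ has property $(T)$. Then every nonatomic ergodic probability-preserving action of an irreducible lattice in $G$ is essentially free.
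\end{theorem*}

This is somewhat more than is stated in \cite{Cr}. There the conclusion is that stabilizers are finite, and if connected factors are present then one of them is required to have property $(T)$. For semisimple groups we also prove the case of a single factor, which \cite{Cr} quotes from \cite{SZ}, and so obtain:

\begin{corollary*}[Corollary \ref{C:semisimple}]
Let $G$ be a semisimple group with trivial center and no compact factors. Assume that $G$ has a connected simple factor of real rank at least two, or that $G$ has at least two simple factors and one of them has property $(T)$. Then every nonatomic ergodic probability-preserving action of an irreducible lattice in $G$ is essentially free.
\end{corollary*}

The theorem on actions of the ambient group (\cite{Cr}; see also \cite{HT}) comes out along the way:

\begin{theorem*}[Theorem \ref{T:ambient}]
Let $G_1,G_2$ be locally compact second countable groups, with $G_1$ simple and having property $(T)$. A faithful probability-preserving action of $G_1\times G_2$ in which both factors are ergodic is essentially free or essentially transitive.
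\end{theorem*}

\subsection{Harmonic Functions in Place of a Factor Theorem}

The main step is Proposition \ref{P:harmonic}. Let $\Lambda$ be an invariant random subgroup of $G=A\times B$ projecting densely to $A$, and run a random walk on $G/\Lambda$ using only $B$. At late times a bounded harmonic function is nearly constant under bounded moves in $B$. With high probability, the stabilizer of the current point converts any given move in $A$, up to a small error, into a bounded move in $B$. Since $A$ commutes with the walk, the function must have been $A$-invariant from the start. The Hahn--Banach theorem and property $(T)$ then give an $A$-invariant probability measure on $G/\Lambda$.

The closest earlier argument is that of Hartman and Tamuz \cite{HT}. The plan of passing from harmonic functions on $G/\Lambda$ to almost invariant measures, and then using property $(T)$ of one factor, is theirs. What we add is a direct proof of the information about harmonic functions that they draw from a factor theorem. Trading one factor for the other through the stabilizer goes back to Margulis and is used, together with recurrence on a generic orbit, in \cite{MY}, at a later stage where co-amenability is already known. The telescoping sum in our proof is familiar from martingale proofs of the Choquet--Deny theorem, and the passage from harmonic functions to almost invariance is classical \cite{Ro,KV}.

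\subsection{Projections of Stabilizers}

To apply this to a lattice, we show that the stabilizers of a nonfree ergodic action project densely to every proper subproduct (for real groups compare \cite{BGL,MY}). Viewing the closed projections as invariant random subgroups and applying the Howe--Moore property to them is taken from \cite{CP,Cr}. In \cite{Cr} mixing is applied to the powers of an element, which leaves elements with bounded powers to be handled separately. We apply it to the conjugates and finish with the rearrangement argument from Dietzmann's lemma on finite normal sets. This removes the exceptional cases and the need for commensurators.

\subsection{The Case of a Single Factor}

In a simple Lie group we use the contraction by a singular element from Margulis' proof of his factor theorem \cite[Chapter IV]{Ma}. We do not classify any quotients. Each limit function produced by the contraction is invariant under a subgroup whose Lie algebra is a nonzero ideal, so it is constant, and this is all that is needed. This argument is confined to Section \ref{S:simple} and plays no part in the results for products.

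\section{Preliminaries}

\subsection{Groups and Lattices}

All groups are locally compact and second countable, and probability-preserving actions are Borel actions on standard probability spaces. A group is \textbf{simple} when it has no closed normal subgroups other than itself and $\{e\}$.

A simple noncompact group has trivial center and no proper closed subgroup of finite index, so its nontrivial conjugacy classes are infinite. It is either totally disconnected or connected. In the first case it has a compact open subgroup, and in the second it is a Lie group (the theorems of van Dantzig and Gleason--Yamabe; see \cite{MZ}). In a finite product of simple noncompact groups, a nontrivial closed normal subgroup $N$ contains a factor: if $N$ projects nontrivially to $G_j$ then $\{e\}\ne[N,G_j]\subseteq N\cap G_j$.

\begin{definition}
A lattice in $G_1\times\cdots\times G_k$ is \textbf{irreducible} when its projection to $G_J=\prod_{j\in J}G_j$ is dense for every proper subset $J$ of $\{1,\dots,k\}$.
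\end{definition}

For simple noncompact factors this agrees with the definition in \cite{Cr}. As in that paper, a \textbf{semisimple group} with trivial center and no compact factors is a finite product of simple noncompact real and $p$-adic Lie groups.

\subsection{The Howe--Moore Property and Property $(T)$}

A group has the \textbf{Howe--Moore property} when the matrix coefficients of its unitary representations without nonzero invariant vectors vanish at infinity. Its ergodic probability-preserving actions are then mixing. The factors of a semisimple group have this property \cite{HM}.

A group has \textbf{property $(T)$} when every unitary representation containing unit vectors $\xi_n$ with $\|g\xi_n-\xi_n\|\to0$ uniformly on compact sets contains an invariant unit vector. Connected simple Lie groups of real rank at least two have property $(T)$, and so do their lattices \cite[Chapter 1]{BHV}.

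\subsection{Homogeneous Spaces}

For a closed subgroup $\Lambda<G$, the space $G/\Lambda$ has a quasi-invariant measure $m$ whose null sets are the sets with Haar-null preimage in $G$ \cite[Appendix B]{BHV}. We regard $L^1(G/\Lambda)$ as the space of finite real measures $\sigma\ll m$, with the total variation norm. The group $G$ acts on it continuously by isometries, and its dual is $L^\infty(G/\Lambda)$. A probability measure $\sigma\ll m$ gives a unit vector $\sqrt\sigma=(d\sigma/dm)^{1/2}$ in the quasi-regular representation $L^2(G/\Lambda)$. This assignment is equivariant and satisfies
\begin{equation}\label{E:sqrt}
\|\sqrt\sigma-\sqrt\tau\|_2^2\le\|\sigma-\tau\|.
\end{equation}

\subsection{Invariant Random Subgroups}

Let $S(G)$ be the compact metrizable space of closed subgroups of $G$ in the Chabauty topology. If $H_n\to H$ in $S(G)$ then every element of $H$ is a limit of elements $h_n\in H_n$. Intersecting with a fixed closed subgroup, and taking the closure of the projection to a factor, are Borel operations.

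\begin{definition}
An \textbf{invariant random subgroup} of $G$ is a conjugation-invariant Borel probability measure on $S(G)$.
\end{definition}

If $G\actson(X,\nu)$ is probability-preserving then $\stab\colon X\to S(G)$ is a well-defined Borel map \cite[Chapter II]{AM}, and $\stab_*\nu$ is an invariant random subgroup. For a probability-preserving action of a lattice $\Gamma<G$ we write $\Gamma_x$ for the stabilizers and call
\[
\theta=\int_{G/\Gamma}g_*(\stab_*\nu)\,d(g\Gamma)
\]
the \textbf{induced} invariant random subgroup of $G$. A conjugation-invariant property holds for $\theta$-almost every subgroup if and only if it holds for almost every $\Gamma_x$.

\begin{lemma}\label{L:fatou}
Let $\theta$ be an invariant random subgroup of $G$, let $\mu_n$ be probability measures on $G$, and let $E_r\subseteq S(G)$ be Borel sets with $\theta(E_r)\to1$. Then for $\theta$-almost every $\Lambda$,
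\[
\inf_r\ \liminf_{n\to\infty}\ \mu_n\{g: g\Lambda g^{-1}\notin E_r\}=0.
\]
\end{lemma}
\begin{proof}
By invariance, $\int\mu_n\{g:g\Lambda g^{-1}\notin E_r\}\,d\theta(\Lambda)=1-\theta(E_r)$ for all $n$. Apply Fatou's lemma and let $r\to\infty$.
\end{proof}

\section{Random Subgroups with a Dense Projection}

Throughout this section $G=A\times B$, and $\theta$ is an invariant random subgroup of $G$ such that $\theta$-almost every subgroup projects densely to $A$. Fix a probability measure $\mu$ on $B$ equivalent to Haar measure. For a bounded Borel function $f$ on $G/\Lambda$, put
\[
Mf(y)=\int_B f(by)\,d\mu(b).
\]

\subsection{Harmonic Functions}

\begin{proposition}\label{P:harmonic}
For $\theta$-almost every $\Lambda$, every $f\in L^\infty(G/\Lambda)$ with $Mf=f$ is $A$-invariant.
\end{proposition}
\begin{proof}
We first choose $\Lambda$. Exhaust $B$ by an increasing sequence of relatively compact open sets $K_r$, and fix a countable base of nonempty open sets $V\subseteq A$. By density, for each $V$ the sets $E_r=\{H: H\cap(V\times K_r^{-1})\ne\emptyset\}$ have measure tending to one. The stabilizer of $y\in G/\Lambda$ lies in $E_r$ exactly when $Vy$ meets $K_ry$. Let $\chi_{V,r}$ be the indicator function of $\{y:Vy\cap K_ry=\emptyset\}$ and let $o=e\Lambda$. By Lemma \ref{L:fatou} with $\mu_n=\mu^{*n}$, almost every $\Lambda$ satisfies
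\begin{equation}\label{E:return}
\inf_r\ \liminf_{n\to\infty}\ M^n\chi_{V,r}(o)=0\qquad\text{for every basic set }V.
\end{equation}
Fix such a $\Lambda$, and let $f$ be real with $|f|\le1$ and $Mf=f$.

We may assume that $Mf=f$ at every point and that $f$ is uniformly continuous, meaning that $\sup_y|f(sy)-f(y)|\to0$ as $s\to e$ in $G$. Indeed, for an absolutely continuous probability measure $\alpha$ on $A$, the function $f_\alpha(y)=\int f(gy)\,d(\alpha\times\mu)(g)$ is defined everywhere and depends only on the class of $f$. It is uniformly continuous because right translation is continuous in $L^1(G)$, and $Mf_\alpha=(Mf)_\alpha=f_\alpha$. Finally $f_\alpha\to Mf=f$ weak$^*$ as $\alpha$ runs through an approximate identity, so it is enough to treat the $f_\alpha$.

Define
\[
D(y)=\int_B|f(by)-f(y)|^2\,d\mu(b)=M(f^2)(y)-f(y)^2.
\]
The sum $\sum_nM^nD(o)$ has nonnegative terms and telescopes, so it is at most $1$. Hence
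\begin{equation}\label{E:energy}
M^nD(o)\to0.
\end{equation}

Fix $a\in A$ and put $u(y)=|f(ay)-f(y)|$. Since $a$ commutes with $B$, the function $y\mapsto f(ay)-f(y)$ is fixed by $M$. Therefore $u\le Mu\le M^2u\le\cdots$.

Given $\epsilon>0$, choose an open neighborhood $U$ of $e$ in $G$ such that $|f(sy)-f(y)|\le\epsilon$ for all $s\in U$ and all $y$, and choose a basic set $V\subseteq Ua$. By compactness, $c_r=\inf_{b\in K_r}\mu(B\cap Ub)$ is positive. For $b\in K_r$ and $b'\in B\cap Ub$ we have $|f(by)-f(y)|\le\epsilon+|f(b'y)-f(y)|$. Averaging over $b'$ and using the Cauchy--Schwarz inequality,
\[
|f(by)-f(y)|\le\epsilon+\sqrt{D(y)/c_r}.
\]
If $\chi_{V,r}(y)=0$ then $a'y=by$ for some $a'\in V$ and $b\in K_r$, and so $|f(ay)-f(by)|\le\epsilon$. Thus at every point
\[
u\le2\epsilon+\sqrt{D/c_r}+2\chi_{V,r}.
\]
Applying $M^n$ and Jensen's inequality gives, for all $n\ge1$ and all $r$,
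\[
Mu(o)\le M^nu(o)\le2\epsilon+\sqrt{M^nD(o)/c_r}+2M^n\chi_{V,r}(o).
\]
By \eqref{E:return} and \eqref{E:energy}, $Mu(o)\le2\epsilon$, and as $\epsilon$ is arbitrary, $Mu(o)=0$. Since $u$ is continuous and $\mu$ has full support, $f(abo)=f(bo)$ for all $b\in B$. This holds for every $a\in A$, and $G/\Lambda=ABo$, so $f$ is $A$-invariant.
\end{proof}

\subsection{Invariant Measures from Property $(T)$}

\begin{theorem}\label{T:key}
If $A$ has property $(T)$ then, for $\theta$-almost every $\Lambda$, the space $L^1(G/\Lambda)$ contains an $A$-invariant probability measure.
\end{theorem}
\begin{proof}
Take $\Lambda$ as in Proposition \ref{P:harmonic} and any probability measure $\sigma\in L^1(G/\Lambda)$. Put $\beta_n=\frac1n\sum_{i=1}^n\mu^{*i}$ and $\sigma_n=\beta_n*\sigma$. Let $I$ be the closure of $\{\tau-\mu*\tau:\tau\in L^1(G/\Lambda)\}$. Since $\|\beta_n*(\tau-\mu*\tau)\|\le2\|\tau\|/n$, we have $\|\beta_n*\eta\|\to0$ for all $\eta\in I$.

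The annihilator of $I$ consists of the functions fixed by $M$. These are $A$-invariant, so they annihilate $a\sigma-\sigma$ for each $a\in A$. By the Hahn--Banach theorem $a\sigma-\sigma\in I$, and therefore
\[
\|a\sigma_n-\sigma_n\|=\|\beta_n*(a\sigma-\sigma)\|\to0.
\]
The convergence is uniform on compact subsets of $A$ because $\|a\sigma_n-a'\sigma_n\|\le\|a\sigma-a'\sigma\|$. By \eqref{E:sqrt} and property $(T)$ there is an $A$-invariant unit vector $\xi\in L^2(G/\Lambda)$, and $|\xi|^2m$ is the required measure.
\end{proof}

\section{Actions of Products of Groups}

The results on actions of the ambient group follow quickly. They are not needed for the results on lattices.

\begin{theorem}\label{T:ambient}
Let $G=G_1\times G_2$, where $G_1$ is simple and has property $(T)$. Let $G\actson(X,\nu)$ be probability-preserving and ergodic for each of $G_1$ and $G_2$. Then either the action is essentially transitive, or there is a closed normal subgroup $N$ of $G_2$ with $\stab(x)=\{e\}\times N$ almost everywhere. In particular, a faithful such action is essentially transitive or essentially free.
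\end{theorem}
\begin{proof}
The map $x\mapsto\overline{\proj_{G_j}\stab(x)}$ is $G_{3-j}$-invariant. It is therefore almost everywhere equal to a constant $N_j$, which is normal in $G_j$ by equivariance. If $N_1=\{e\}$ then $\stab(x)=\{e\}\times N_2$ almost everywhere.

Otherwise $N_1=G_1$. By Theorem \ref{T:key}, almost every orbit $Gx$ carries a $G_1$-invariant probability measure $\sigma_x$ that is absolutely continuous for the image of the Haar measure class. We show that $\sigma_x=\nu$.

Let $E$ range over a countable algebra generating the Borel sets of $X$. The element of least norm in the closed convex hull of $\{1_{aE}:a\in G_1\}\subseteq L^2(X,\nu)$ is $G_1$-invariant, so it is the constant $\nu(E)$. Hence there are finite convex combinations $F_{E,n}$ of the $1_{aE}$, and a conull Borel set $X_0$, such that $F_{E,n}\to\nu(E)$ on $X_0$ for every $E$. By Fubini's theorem, for almost every $x$ we have $gx\in X_0$ for Haar-almost every $g$, and so $\sigma_x(X_0)=1$. For such $x$,
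\[
\sigma_x(E)=\int F_{E,n}\,d\sigma_x\to\nu(E).
\]
Thus $\nu=\sigma_x$ and $\nu(Gx)=1$.
\end{proof}

\begin{corollary}
Let $G$ be a product of at least two simple groups, one of which has property $(T)$. A probability-preserving action of $G$ in which every factor is ergodic is essentially free or essentially transitive.
\end{corollary}
\begin{proof}
An ergodic action of a compact group is essentially transitive, so assume the factors are noncompact. If the action is neither essentially free nor essentially transitive then, by Theorem \ref{T:ambient}, almost every stabilizer equals one nontrivial closed normal subgroup. That subgroup contains a factor, which then acts both trivially and ergodically. So $\nu$ is a point mass, a contradiction.
\end{proof}

\section{Actions of Lattices in Product Groups}

\subsection{Random Subgroups Containing a Given Element}

For connected groups the next lemma is a form of a freeness result of Zimmer; see \cite{CP,Cr}.

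\begin{lemma}\label{L:element}
Let $G$ be a simple noncompact group with the Howe--Moore property and let $\theta$ be an invariant random subgroup of $G$. If $\theta\{H:g\in H\}>0$ for some $g\ne e$, then $\theta(\{G\})>0$.
\end{lemma}
\begin{proof}
Suppose first that $G$ is a connected Lie group. All conjugates of $g$ lie in $H$ with the same positive probability. By Fubini's theorem, for a set of $H$ of positive measure, the real-analytic map $G\to G/H$, $s\mapsto sgs^{-1}H$, takes the value $eH$ on a set of positive Haar measure. The map is then constant. So $H$ contains the conjugacy class of $g$, and $H=G$.

Now let $G$ be totally disconnected. By ergodic decomposition we may assume $\theta$ is ergodic. An atom of $\theta$ has finitely many conjugates and so is normal. Hence if $\theta$ has an atom, it is the point mass at a normal subgroup containing $g$, that is, at $G$.

Suppose instead that $\theta$ is nonatomic. For any $n$, partition $S(G)$ into sets $F_1,\dots,F_n$ of measure $1/n$. A subgroup containing $s$ is fixed under conjugation by $s$, so by mixing
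\[
\varphi(s):=\theta\{H:s\in H\}\le\sum_{i=1}^n\theta(sF_i\cap F_i)\longrightarrow\frac1n\qquad\text{as }s\to\infty.
\]
Thus $\varphi$ vanishes at infinity, and $C=\{s:\varphi(s)\ge\varphi(g)\}$ is relatively compact. The set $C$ contains $e$ and $g$ and is closed under conjugation, inversion and squaring.

Let $K$ be a compact open subgroup and let $r$ be the number of cosets $sK$ meeting $C$. In a product of $\ell>r$ elements of $C$, two of the factors, $s$ and a later one $t$, satisfy $sK=tK$. Move $t$ and then $s$ to the right using $xy=(xyx^{-1})x$. This rewrites the product as an element of $C^{\ell-2}st$. Since $stK=s^2K$ and $s^2\in C$, we get $C^\ell K\subseteq C^{\ell-1}K$. Hence the subgroup generated by $C$ lies in $C^rK$. Its closure is a nontrivial compact normal subgroup of $G$, which is impossible.
\end{proof}

\subsection{Density of the Projections}

For the rest of this section, $G=G_1\times\cdots\times G_k$ with $k\ge2$, each $G_j$ is simple, nondiscrete and noncompact with the Howe--Moore property, and $\Gamma<G$ is an irreducible lattice.

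\begin{proposition}\label{P:dense}
If $\Gamma\actson(X,\nu)$ is ergodic, probability-preserving and not essentially free, then almost every $\Gamma_x$ projects densely to every proper subproduct $G_J$.
\end{proposition}
\begin{proof}
The kernel of $\Gamma\to G_j$ is a discrete subgroup of $\prod_{i\ne j}G_i$. It is normalized by the dense projection of $\Gamma$, so it is normal. Being discrete it contains no factor, so it is trivial.

Choose $\gamma\ne e$ fixing a set of positive measure. By the above, all coordinates of $\gamma$ are nontrivial. Put $H_x=\overline{\proj_{G_J}\Gamma_x}$. The law of $H_x$ is invariant under the dense subgroup $\proj_{G_J}\Gamma$, and hence under $G_J$.

Fix $j\in J$. The element $\proj_{G_J}\gamma$ has infinitely many $G_j$-conjugates, each lying in $H_x$ with the same positive probability. So two distinct conjugates $g',g''$ lie in $H_x$ simultaneously with positive probability. Then $g=(g')^{-1}g''$ is a nontrivial element of $G_j$ lying in $H_x\cap G_j$ with positive probability. By Lemma \ref{L:element} applied to the law of $H_x\cap G_j$, the $\Gamma$-invariant set $\{x:G_j\subseteq H_x\}$ has positive measure, hence full measure. As this holds for each $j\in J$, we have $H_x=G_J$ almost everywhere.
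\end{proof}

\subsection{Lattices in Products with One Property $(T)$ Factor}

\begin{theorem}\label{T:lattice}
If some $G_j$ has property $(T)$, then every nonatomic ergodic probability-preserving action $\Gamma\actson(X,\nu)$ is essentially free.
\end{theorem}
\begin{proof}
Write $G=A\times B$, where $A$ is a simple factor with property $(T)$, and suppose the action is not essentially free. By Proposition \ref{P:dense}, almost every $\Gamma_x$ projects densely to both $A$ and $B$. Theorem \ref{T:key}, applied to the induced invariant random subgroup, gives an $A$-invariant probability measure $\sigma\in L^1(G/\Gamma_x)$ for almost every $x$.

The space $G/\Gamma_x$ has a $G$-invariant measure of total mass $[\Gamma:\Gamma_x]\,\mathrm{vol}(G/\Gamma)$. Lift the density of $\sigma$ with respect to this measure to $G$. Being $A$-invariant, the lift is essentially a function on $B$. That function is right-invariant under the dense subgroup $\proj_B\Gamma_x$, so it is essentially constant. The total mass is therefore finite, that is, $[\Gamma:\Gamma_x]<\infty$. So almost every orbit is finite, and by ergodicity $\nu$ is carried by one finite orbit. This contradicts nonatomicity.
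\end{proof}

\section{Actions of Lattices in Semisimple Groups}\label{S:simple}

It remains to treat a single factor. Until Corollary \ref{C:semisimple}, let $G$ be a connected simple Lie group with trivial center and real rank at least two. Let $\mathfrak g$ be its Lie algebra, $\Gamma<G$ a lattice, $P$ a minimal parabolic subgroup, and $\kappa$ a probability measure on $G$ equivalent to Haar measure. We use the following standard facts (see \cite[Chapter VII]{Kn} and \cite[Chapters 3 and 4]{Zi}).
\begin{itemize}
\item The group $P$ is amenable. There are finitely many proper parabolic subgroups $Q\supseteq P$, and since the rank is at least two they generate $G$.
\item Each such $Q$ has a Levi decomposition $Q=L\ltimes U$ with $U\subseteq P$. The opposite unipotent radical $V$ has positive dimension, and multiplication maps $Q\times V$ diffeomorphically onto an open conull subset of $G$. There is $a\in P$ centralizing $L$ with $a^{-n}va^n\to e$ for all $v\in V$.
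\item (Borel density) In a finite-dimensional representation of $G$, a subspace invariant under a lattice is invariant under $G$.
\end{itemize}

\subsection{Ergodicity of the Minimal Parabolic Subgroup}

Call a closed subgroup of $G$ \textbf{large} when it acts irreducibly on $\mathfrak g$. By compactness of the Grassmannians, the large subgroups form an open subset of $S(G)$.

\begin{lemma}\label{L:large}
If $\Gamma\actson(X,\nu)$ is ergodic, probability-preserving and not essentially free, then almost every $\Gamma_x$ is large.
\end{lemma}
\begin{proof}
The linear span $W_x$ of $\Ad\Gamma_x$ is a unital subalgebra of $\mathrm{End}(\mathfrak g)$. It is spanned by finitely many elements of $\Ad\Gamma$, so it takes countably many values. Almost every $W_x$ is thus an atom of a $\Gamma$-invariant probability measure. It is then normalized by a finite index subgroup of $\Gamma$ and, by Borel density, by $G$. So $\{g:\Ad g\in W_x\}$ is a closed normal subgroup containing $\Gamma_x$. By ergodicity $\Gamma_x\ne\{e\}$ almost everywhere, so this subgroup is $G$. Every $\Gamma_x$-invariant subspace of $\mathfrak g$ is therefore an ideal.
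\end{proof}

\begin{proposition}\label{P:parabolic}
Let $\theta$ be an invariant random subgroup of $G$ that is almost surely large. Then $P$ acts ergodically on $G/\Lambda$ for $\theta$-almost every $\Lambda$.
\end{proposition}
\begin{proof}
Choose compact sets $E_r$ of large subgroups with $\theta(E_r)\to1$. For each $Q$ as above, apply Lemma \ref{L:fatou} with $\mu_n=\delta_{a^n}*\kappa$, and fix $\Lambda$ satisfying the conclusion for all $Q$. Let $f\in L^\infty(G)$ be left $P$-invariant and right $\Lambda$-invariant, represented by a bounded Borel function on $P\backslash G$. It suffices to show that $f$ is left $Q$-invariant for each $Q$.

For $y\in G$ define $f_{n,y},f_y\in L^\infty(G)$ by
\[
f_{n,y}(g)=f(ga^ny),\qquad f_y(qv)=f(qy)\quad(q\in Q,\ v\in V).
\]
Then $f_{n,y}$ is right-invariant under $\Lambda_{n,y}=a^ny\Lambda y^{-1}a^{-n}$, and $f_y$ is right-invariant under $V$. Since $a^{-n}qa^n\in Uq$, left $P$-invariance gives
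\[
f_{n,y}(qv)=f(q\,a^{-n}va^n\,y).
\]
For fixed $q$ and $v$, as a function of $y$, this converges to $f(qy)$ in $L^1(\kappa)$ by continuity of translation. By dominated convergence,
\begin{equation}\label{E:limit}
\int_G\|f_{n,y}-f_y\|_{L^1(\kappa)}\,d\kappa(y)\to0.
\end{equation}

Let $\epsilon>0$. By the choice of $\Lambda$ there are $r$ and a sequence of $n$ along which $\kappa\{y:\Lambda_{n,y}\in E_r\}\ge1-\epsilon$. By \eqref{E:limit} we may thin this sequence so that, for almost every $y$, $f_{n,y}\to f_y$ in $L^1(\kappa)$ and hence weak$^*$. For $y$ in a set of measure at least $1-\epsilon$, infinitely many of these $\Lambda_{n,y}$ lie in $E_r$, so a subsequence converges to a large subgroup $\Lambda'$. Right translation is jointly continuous on bounded subsets of $L^\infty(G)$ in the weak$^*$ topology, so $f_y$ is right $\Lambda'$-invariant.

For such $y$, the stabilizer of $f_y$ under right translation is a closed subgroup containing $V$ and $\Lambda'$. Its Lie algebra is nonzero and $\Ad\Lambda'$-invariant, so it equals $\mathfrak g$, and $f_y$ is essentially constant. As $\epsilon$ is arbitrary, $q\mapsto f(qy)$ is essentially constant on $Q$ for almost every $y$. Thus for each $q_0\in Q$ we have $f(q_0qy)=f(qy)$ for almost every $(q,y)$. By Fubini's theorem, $f$ is left $q_0$-invariant.
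\end{proof}

\subsection{Essential Freeness}

\begin{theorem}[Stuck--Zimmer]\label{T:simple}
Every nonatomic ergodic probability-preserving action $\Gamma\actson(X,\nu)$ is essentially free.
\end{theorem}
\begin{proof}
Suppose not. By Lemma \ref{L:large} and Proposition \ref{P:parabolic}, applied to the induced invariant random subgroup, $P$ is ergodic on $G/\Gamma_x$ for almost every $x$. Since $P$ is amenable, it carries probability measures $\beta_n$ with $\|\beta_n*\delta_p-\beta_n\|\to0$ for all $p\in P$ (Reiter's condition). Then
\begin{equation}\label{E:forget}
\|\beta_n*\tau\|\to0\qquad\text{for every $\tau\in L^1(G/\Gamma_x)$ of total mass zero.}
\end{equation}
Indeed, this is clear for $\tau=p\sigma-\sigma$, and by ergodicity and the Hahn--Banach theorem such measures span a dense subspace of those of mass zero.

Let $R=\{(x,z):z\in\Gamma x\}$, with the measure given by
\[
\int_RF=\int_X\sum_{z\in\Gamma x}F(x,z)\,d\nu(x)=\int_X\sum_{x\in\Gamma z}F(x,z)\,d\nu(z).
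\]
The two expressions agree because $\nu$ is invariant, and $\Gamma$ acts unitarily on $L^2(R)$ through the first coordinate. A Borel fundamental domain gives a Borel map $\rho\colon G\to\Gamma$ with $\rho(g\gamma)=\rho(g)\gamma$. Put
\[
w_n(x,z)=(\beta_n*\kappa)\{g:\rho(g)x=z\}.
\]
For $\gamma\in\Gamma$, the probability vector $w_n(\gamma x,\cdot)$ is the image of $\beta_n*\kappa*\delta_{\gamma\Gamma_x}$ under the map $G/\Gamma_x\to\Gamma x$, $g\Gamma_x\mapsto\rho(g)x$. Applying \eqref{E:forget} to $\tau=\kappa*(\delta_{\gamma\Gamma_x}-\delta_{e\Gamma_x})$ gives $\|w_n(\gamma x,\cdot)-w_n(x,\cdot)\|_1\to0$ for almost every $x$. By dominated convergence, the unit vectors $\sqrt{w_n}\in L^2(R)$ are almost invariant.

Since $\Gamma$ has property $(T)$, there is a nonzero invariant $\xi\in L^2(R)$. For almost every $z$ the function $\xi(\cdot,z)$ is constant and square-summable on $\Gamma z$, and it is nonzero for a set of $z$ of positive measure. Those $z$ have finite orbits. By ergodicity $\nu$ is atomic, a contradiction.
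\end{proof}

\begin{corollary}\label{C:semisimple}
Let $G$ be a semisimple group with trivial center and no compact factors. Assume that $G$ has a connected simple factor of real rank at least two, or that $G$ has at least two simple factors and one of them has property $(T)$. Then every nonatomic ergodic probability-preserving action of an irreducible lattice in $G$ is essentially free.
\end{corollary}
\begin{proof}
If $G$ is simple, this is Theorem \ref{T:simple}. Otherwise every factor has the Howe--Moore property and some factor has property $(T)$, so Theorem \ref{T:lattice} applies.
\end{proof}

\begin{remark}
When $G$ is simple, the hypothesis must be higher rank, as in the abstract of \cite{Cr}, and not merely property $(T)$. A cocompact lattice in $\mathrm{PSp}(n,1)$, $n\ge2$, is a nonelementary hyperbolic group and so has an infinite proper quotient. A Bernoulli shift of that quotient is a nonatomic ergodic action of the lattice which is not essentially free.
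\end{remark}

\end{document}
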